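# A short proof of the intersection theorem for parabolic subgroups of complex braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Meneses and Marin, and Garnier for $G_{31}$, proved that parabolic subgroups of complex braid groups are closed under intersections and roots, and characterized adjacency in the curve graph. Their proofs verify a key property family by family, partly by computer. We give a short proof for all irreducible complex reflection groups. The verifications are replaced by one argument in the reflection representation.

## 1. Introduction

Let $W\subset U(V)$ be a finite irreducible complex reflection group of rank $n$, and let $X$ be the complement of its reflecting hyperplanes. Put $B=\pi_1(X/W)$ and $P=\pi_1(X)$. The discriminant gives a length homomorphism $B\to\mathbb Z$.

Let $v\in V$ have stabilizer $W_v$, and let $\Omega$ be a small ball around $v$. A path in $X$ from the base point to $\Omega$ gives a homomorphism $\pi_1((\Omega\cap X)/W_v)\to B$. Its image $Q$ is called a *parabolic subgroup*. This is the definition of [GM], with the trivial subgroup included. We call $Q$ *irreducible* if $W_v$ acts irreducibly on the span of its roots. The centre of $Q$ is then infinite cyclic [BMR, Be], and $z_Q$ denotes its generator of positive length.

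**Theorem.**

1. *Every intersection of parabolic subgroups of $B$ is parabolic.*
2. *Every $x\in B$ lies in a smallest parabolic subgroup $\mathrm{PC}(x)$, and $\mathrm{PC}(x^m)=\mathrm{PC}(x)$ for $m\ne0$.*
3. *Let $Q_1,Q_2$ be irreducible parabolic subgroups. Then $\mathrm{PC}(z_{Q_1})=Q_1$, and $g^{-1}Q_1g=Q_2$ if and only if $g^{-1}z_{Q_1}g=z_{Q_2}$. The elements $z_{Q_1},z_{Q_2}$ commute if and only if*
$$Q_1\subset Q_2,\quad\text{or}\quad Q_2\subset Q_1,\quad\text{or}\quad Q_1\cap Q_2=[Q_1,Q_2]=1.\tag{$*$}$$

**Previous work.** For real $W$ the theorem is due to Cumplido, Gebhardt, González-Meneses and Wiest [CGGW]. González-Meneses and Marin [GM, Theorems 1.1–1.3] proved it for $W\neq G_{31}$, and Garnier [Ga] for $G_{31}$. A recent preprint [OA] treats intersections in all Artin groups by categorical methods, but does not address complex braid groups. I know of no other proof of the full statement.

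The crux of [GM] is a property called support preservation. It is established separately for Artin monoids, for $G(e,e,n)$ by long calculations of least common multiples, and for $G_{24},G_{27},G_{29},G_{33},G_{34}$ by computer. The theorem is then derived using swaps, recurrent elements, transport, an asymptotic study of normal forms, and the holonomy Lie algebra. The proof in [Ga] adapts this to a Garside groupoid and needs further computations.

**What is new.** The statement is known, and the proof is new in three respects.

- One argument without computation replaces all the verifications of support preservation (Sections 4 and 5, and Proposition 7). It rests on the fact that no element of $W$ has an eigenvalue $e^{i\theta}$ with $0<\theta<2\pi/h$, where $h$ is the largest degree.
- Intersections and roots follow from a short lattice argument (Lemma 8). No normal forms or summit sets are used.
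- The adjacency criterion needs no Lie algebra, and $G_{31}$ is deduced directly from $E_8$.

**What is assumed.** Besides classical facts about reflection groups and Artin groups, we use Bessis's description of the dual braid monoid, stated in Section 3, and his theorem on centralizers, stated in Section 7. The earlier proofs also rest on Bessis's work, which itself involves some case checking. No result of [CGGW], [GM] or [Ga] is used. We appeal to the Shephard–Todd list only in Section 7.

## 2. Reduction to three properties

Let $Q$ be a parabolic subgroup defined at $v$. Its image in $W$ is $W_v$. Write $\mathcal A_Q$ for the set of reflecting hyperplanes through $v$, and $X_v$ for their complement. We need three elementary facts.

**(T1)** The inclusion $\Omega\cap X\to X_v$ is a $W_v$-equivariant homotopy equivalence (compare [BMR, Proposition 2.29]). Consider the homomorphism
$$r_Q:\pi_1(X/W_v)\to\pi_1(X_v/W_v),$$
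whose source is the preimage of $W_v$ in $B$. It is therefore bijective on every parabolic subgroup with image $W_v$. In particular, if $Q\subset Q'$ are parabolic and $\mathcal A_Q=\mathcal A_{Q'}$, then $Q=Q'$.

**(T2)** Parabolic subgroups with the same image in $W$ are conjugate under $P$. Indeed, $v$ can be moved within its stratum, which is connected.

**(T3)** For $x\in\Omega\cap X$, the loop $v+e^{it}(x-v)$, $0\le t\le2\pi$, defines the *twist* $\tau_Q\in Q\cap P$. It is central in $Q$, and by (T1) it depends only on $Q$. It winds once around each hyperplane of $\mathcal A_Q$. Every element of $Q\cap P$ has winding number zero around all other hyperplanes.

Consider the following properties of parabolic subgroups.

- **(I)** $Q_1\cap Q_2$ is parabolic.
- **(R)** If $x^m\in Q$ for some $m\geq1$, then $x\in Q$.
- **(C)** If $\tau_{Q_1},\tau_{Q_2}$ commute and $\mathcal A_{Q_1}\subset\mathcal A_{Q_2}$, then $Q_1\subset Q_2$.

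**Proposition 1.** *Properties (I) and (R) imply the Theorem, except for the implication $[z_{Q_1},z_{Q_2}]=1\Rightarrow(*)$. That implication follows if (C) also holds.*

*Proof.* By (T1), descending chains of parabolic subgroups are finite. So (I) gives part 1, and (R) then gives part 2.

By (T3) and (T1), $\mathrm{PC}(\tau_Q)=Q$. Hence the normalizer of $Q$ is the centralizer of $\tau_Q$. If $Q$ is irreducible, then $\tau_Q$ is a nonzero power of $z_Q$, so $\mathrm{PC}(z_Q)=Q$. Thus $Q$ and $z_Q$ determine each other, compatibly with conjugation. Clearly $(*)$ implies that $z_{Q_1},z_{Q_2}$ commute.

Suppose conversely that they commute. Then so do the twists $\tau_1,\tau_2$. Write $\mathcal A_i=\mathcal A_{Q_i}$. By (C), we may assume that neither of these sets contains the other.

Let $H_1\in\mathcal A_1\setminus\mathcal A_2$ and $H_2\in\mathcal A_2\setminus\mathcal A_1$. We claim that their roots are orthogonal. If not, a reflection in $H_1$ moves $H_2$ to a third hyperplane containing $H_1\cap H_2$. Then $X$ maps to the projective line $\mathbb P(V/(H_1\cap H_2))$ with three punctures. The twists map to conjugates of loops around two different punctures. These do not commute in the free group, which proves the claim.

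The span of the roots of $\mathcal A_1\setminus\mathcal A_2$ is stable under the reflections in those hyperplanes. It is also stable under the reflections in $\mathcal A_1\cap\mathcal A_2$, which permute those hyperplanes. By irreducibility, it contains all roots of $\mathcal A_1$. The same holds with the indices exchanged. So the roots of $\mathcal A_1$ are orthogonal to those of $\mathcal A_2$. In particular $\mathcal A_1\cap\mathcal A_2=\varnothing$, and $Q_1\cap Q_2=1$ by (I).

It also follows that $r_{Q_2}(\tau_1)=1$. Since $\tau_1$ normalizes $Q_2$, we get
$$[\tau_1,Q_2]\subset Q_2\cap\ker r_{Q_2}=1.$$
So $Q_2$ normalizes $Q_1$, and symmetrically. Hence $[Q_1,Q_2]\subset Q_1\cap Q_2=1$. ∎

## 3. The dual braid monoid

In Sections 3–6, $W$ is generated by $n$ reflections, and all its reflections have order two. Let $h$ be its largest degree. Bessis [Be, §§6–8] constructs a Garside monoid $B^+\subset B$ of *positive* elements, with Garside element $\Delta$. It has the following properties.

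**(B1)** The relation $g\le g'\iff g^{-1}g'\in B^+$ is a lattice order on $B$, with finite intervals. It is invariant under left multiplication by $B$ and right multiplication by $\Delta$. Every element lies in some $[\Delta^{-N},\Delta^N]$, and a power of $\Delta$ is central. The elements of $[1,\Delta]$ are called *simple*.

**(B2)** The monoid $B^+$ is generated by simple elements called *atoms*, which map to distinct reflections. The element $\Delta$ is a product of $n$ atoms. Its image $c\in W$ fixes no nonzero vector and has an $e^{2\pi i/h}$-eigenvector $p\in X$.

**(B3)** The left and right divisors of any simple element coincide. So if $a,b$ are atoms and $ab$ is simple, then $ab=ba'=b'a$ for unique atoms $a',b'$. These relations, the *Hurwitz moves*, present $B^+$.

**(B4)** For $\delta$ simple, let $B_\delta$ be the subgroup generated by the atoms dividing $\delta$. The parabolic subgroups are exactly the conjugates of the $B_\delta$.

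For (B4), see also [Do, Propositions 20 and 39]. We recall the reason. In Bessis's construction, $V/W=Y\times\mathbb C$ and the discriminant is monic in the last coordinate. The nontrivial simple elements are the labels of the points $(y,z)$ of the discriminant, that is, suitably based small loops around $z$ in $\{y\}\times\mathbb C$. When $y$ is perturbed generically, a label $\delta$ splits into atoms. These generate the local fundamental group by Zariski's theorem. They also generate $B_\delta$, by (B3).

We let elements of $B$ act on $V$ through $W$, and put $M(w)=\operatorname{im}(1-w)$. A *root* $\alpha_a$ of an atom $a$ is a nonzero vector in $M(a)$. We have $M(\Delta)=V$ and $M(ww')\subset M(w)+M(w')$. So the roots in any decomposition of a simple $w$ into atoms form a basis of $M(w)$.

In particular, if a product $ab$ of atoms is simple, then $a\neq b$ and $ab=a\vee b$. Hurwitz moves therefore preserve the join of the letters of a word. For $y\in B^+$, we denote this join by $\operatorname{supp}(y)$.

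We record two standard consequences (compare [Go]). First,
$$B_\delta=\bigcup_{N\ge0}\,[\delta^{-N},\delta^N].\tag{1}$$
Indeed, every word for $\delta^{2N}$ uses only atoms dividing $\delta$, which gives one inclusion. Conjugation by $\delta$ permutes these atoms $a$, so $\delta^{k-1}\le a^{\pm1}\delta^k\le\delta^{k+1}$ for all $k\in\mathbb Z$, which gives the other. Thus $B_\delta$ is a sublattice of $B$. It contains a positive element $y$ exactly when $\operatorname{supp}(y)\le\delta$.

Second, if $u$ is an atom and $\delta u=u\delta'$ is simple, then
$$u^{-1}B_\delta u=B_{\delta'}.\tag{2}$$
Indeed, if an atom $a$ divides $\delta$, then $au=ua'$ divides $u\delta'$, so $a'$ divides $\delta'$. The converse is symmetric.

## 4. An inequality for roots

Take the Hermitian product to be linear in the first variable, and put
$$\chi(\xi,\eta)=\langle(1-c)^{-1}\xi,\eta\rangle .$$
This is the Wall form of $c$ (compare [BW]). Suppose $\Delta=ww'$ with $w,w'$ simple. On the fixed space $M(w')^\perp$ of $w'$ we have $1-c=1-w$. Counting dimensions gives $(1-c)^{-1}M(w)=M(w')^\perp$, so
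$$M(w)=\{\xi:\chi(\xi,M(w'))=0\}.\tag{3}$$
When $w=a$ is an atom, this also shows that $(1-a)(1-c)^{-1}\alpha_a=\alpha_a$. That is,
$$\chi(\alpha_a,\alpha_a)=|\alpha_a|^2/2.\tag{4}$$

**Lemma 2.** *Let $a\ne b$ be atoms, with roots $\alpha,\beta$ normalized by $\langle\alpha,p\rangle=\langle\beta,p\rangle=1$. Then $\chi(\beta,\alpha)=0$ or $\operatorname{Im}\chi(\beta,\alpha)>0$.*

For Dynkin quivers, this corresponds to the behaviour of phases in the stability condition of Kajiura, Saito and Takahashi; see [Qi].

*Proof.* No element of $W$ has an eigenvalue $e^{i\theta}$ with $0<\theta<2\pi/h$. Indeed, some basic invariant is nonzero on the eigenvector, so the order of the eigenvalue divides a degree.

For $0\le\theta<2\pi/h$, write
$$(1-e^{-i\theta}c)^{-1}=\tfrac12(1+iK_\theta).$$
On the $e^{i\varphi}$-eigenspace of $c$, where $2\pi/h\le\varphi<2\pi$, the operator $K_\theta$ is the scalar $\cot\frac{\varphi-\theta}2$. So $K_\theta$ is Hermitian and strictly increasing in $\theta$, and its eigenvalue on $p$ tends to $+\infty$ as $\theta\to2\pi/h$. Consider the Hermitian matrix
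$$S_\theta=\begin{pmatrix}\langle K_\theta\alpha,\alpha\rangle&\langle(K_\theta-i)\beta,\alpha\rangle\\ \langle(K_\theta+i)\alpha,\beta\rangle&\langle K_\theta\beta,\beta\rangle\end{pmatrix}.$$

We claim that $S_\theta$ is invertible for $\theta>0$. Suppose it kills $(x,x')\neq0$. Put $\xi=x\alpha+x'\beta$ and $y=\frac12(1+iK_\theta)\xi\ne0$. The two rows give
$$2\langle y,\alpha\rangle=x|\alpha|^2,\qquad 2\langle y-x\alpha,\beta\rangle=x'|\beta|^2 .$$
Hence $ay=y-x\alpha$ and $bay=y-\xi=e^{-i\theta}cy$. So $abc$ has the forbidden eigenvalue $e^{i\theta}$. This proves the claim.

By (4), $S_0$ has zero diagonal. Its upper right entry is $-2i\chi(\beta,\alpha)$. Suppose the lemma fails. Then $\det S_0<0$, and the form $S_0$ takes the value $-4\operatorname{Im}\chi(\beta,\alpha)\ge0$ at $(1,-1)$.

The value of the form $S_\theta$ at $(x,x')$ is $\langle K_\theta\xi,\xi\rangle$ plus a term independent of $\theta$. So $S_{\pi/h}$ is strictly positive at $(1,-1)$. Since $\langle\xi,p\rangle=x+x'$, for $\theta\geq\pi/h$ we have
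$$S_\theta\ge S_{\pi/h}+\mu(\theta)\,|x+x'|^2,\qquad \mu(\theta)\to\infty\ \text{ as }\theta\to2\pi/h.$$
Thus $S_\theta$ is eventually positive definite. Its determinant must vanish somewhere, contradicting the claim. ∎

For a linear form $\lambda$ on $V$ and an atom $t$, we write $\lambda(t)$ for $\lambda(\alpha_t)$.

**Corollary 3.** *The roots can be normalized by $\langle\alpha_t,q\rangle=1$, for a suitable $q\in V$, so that the following hold.*

**(N1)** *If $a,b$ are atoms, $ab$ is simple, and $t\neq a,b$ is an atom dividing $ab$, then $\alpha_t=\alpha_a+z(\alpha_b-\alpha_a)$ with $\operatorname{Im}z>0$.*

**(N2)** *For each simple $w$ there is a linear form $\phi_w$ vanishing on $M(w)$. Its values on the atoms with roots outside $M(w)$ lie in the open upper half-plane and have distinct arguments.*

*Proof.* First take $q=p$. In (N1) we have $z\ne0$, and $\chi(\alpha_t,\alpha_b)=z|\alpha_b|^2/2$ by (3) and (4). So Lemma 2 gives $\operatorname{Im}z>0$.

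For (N2), write $\Delta=ww'$ and sum $\chi(\cdot,\alpha_t)$ over the atoms $t\le w'$. By (3), (4) and Lemma 2, the sum vanishes on $M(w)$, and its values on the other atoms are nonzero with arguments in $[0,\pi)$. Multiply it by $e^{i\varepsilon}$, for small $\varepsilon>0$, to obtain $\phi_w$.

Now keep the forms $\phi_w$ and move $q$ slightly. The strict inequalities persist. Since distinct atoms have non-proportional roots, a generic $q$ makes the arguments distinct. ∎

We fix this normalization from now on.

## 5. Connectivity

The vertices of a convex polytope that lie below a hyperplane span a connected graph. We prove that the roots behave in the same way. Given a linear form $\lambda$, call an atom $t$ *low* if $\operatorname{Im}\lambda(t)<0$.

**Lemma 4.** *In the following, all Latin letters denote atoms.*

*(a) Let $ab$ be simple and $\lambda(a),\lambda(b)$ real. An atom $t\ne a,b$ dividing $ab$ is low if and only if $\lambda(a)>\lambda(b)$.*

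*(b) Let $u't=tu$ be simple, with $\lambda(t)$ real and $u,u'$ low. Then there is a sequence of low atoms from $u$ to $u'$ in which any two consecutive terms have product $tu$.*

*(c) Let $u'ab=aub=abu''$ be simple, with $\lambda(a)>\lambda(b)$ real and $u$ low. Then $u'$ or $u''$ is low.*

*Proof.* Part (a) is immediate from (N1).

(b) Each atom $a\le tu$ has a successor $a^+$, defined by $aa^+=tu$. By (N1), the roots of these atoms are the vertices of a convex polygon, possibly a segment, in a complex affine line, and $a^+$ follows $a$ counterclockwise. The polygon lies in the angle at $t$ spanned by its neighbours $u,u'$. So all vertices other than $t$ are low, and they form the required sequence.

(c) We may assume $u',u''\ne u$. By (N1),
$$\alpha_{u'}-\alpha_a=z'(\alpha_u-\alpha_a),\qquad \alpha_{u''}-\alpha_b=z''(\alpha_u-\alpha_b),$$
with $\arg z'\in(0,\pi)$ and $\arg z''\in(-\pi,0)$. Applying $\phi_{ab}$ gives $\phi_{ab}(u')=z'\phi_{ab}(u)$ and $\phi_{ab}(u'')=z''\phi_{ab}(u)$. All three values lie in the upper half-plane, so $\arg z'-\arg z''<\pi$.

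Let $\theta_a,\theta_b\in(-\pi,0)$ be the arguments of $\lambda(u)-\lambda(a)$ and $\lambda(u)-\lambda(b)$. Then $\theta_a<\theta_b$. If neither $u'$ nor $u''$ is low, then $\theta_a+\arg z'\ge0$ and $\theta_b+\arg z''\le-\pi$. Subtracting gives $\arg z'-\arg z''>\pi$, a contradiction. ∎

Fix a simple element $w$. Call a word in the atoms *admissible* if its product divides $w$. By Hurwitz moves, subwords of admissible words are admissible.

For an admissible word $\sigma=(b_1,\dots,b_k)$, define a graph $\Gamma(\sigma)$. Its vertices are the pairs $(t,j)$, with $0\le j\le k$, such that inserting the atom $t$ after the first $j$ letters gives an admissible word. It has two kinds of edges:

- an *insertion edge* joins two vertices if both insertions can be made together, in some order, giving an admissible word;
- a *sliding edge* joins $(t,j-1)$ to $(t',j)$ if $tb_j=b_jt'$.

A vertex is low if its atom is. The empty graph counts as connected.

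**Proposition 5.** *If $\lambda(b_1)<\dots<\lambda(b_k)$ are real, then the low vertices span a connected subgraph of $\Gamma(\sigma)$.*

*In particular, taking $k=0$: for every $\lambda$, the low atoms dividing $w$ form a connected graph, where $t,u$ are adjacent if $tu\le w$ or $ut\le w$.*

*Proof.* We use descending induction on $k$. When $k$ is the length of $w$, the graph is empty.

*The whole graph is connected.* Sliding edges lead from any vertex to one with $j=k$. The latter correspond to the atoms dividing $(b_1\cdots b_k)^{-1}w$. The letters of one decomposition of this element are pairwise adjacent. Two decompositions related by a Hurwitz move share a letter. So connectivity follows from (B3).

*A sweep.* Let $\phi=\phi_{b_1\cdots b_k}$. The forms $\lambda+z\phi$, for $z\in\mathbb C$, agree on $b_1,\dots,b_k$. By (N2), each atom $t$ occurring in $\Gamma(\sigma)$ has real value along a non-horizontal line in the $z$-plane, and is low to the left of it. No two of these lines are parallel.

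Let $z$ move horizontally from the far left to a generic point near a small positive real number. At first every vertex is low. At the end, the low vertices are those of $\lambda$. On the way, the atoms cease to be low one at a time, each at a real value different from all the $\lambda(b_j)$. We show that each such event preserves connectivity.

Rename as $\lambda$ the form at which the atom $t$ becomes real. Let $m$ be the number of $j$ with $\lambda(b_j)<\lambda(t)$. Just before the event, the vertices present are the low vertices of $\lambda$ and those of the form $(t,j)$. Delete the latter one at a time, in order of decreasing $|j-m|$. It suffices to show that, after each deletion, the remaining neighbours of the deleted vertex $(t,j)$ lie in one component.

By Lemma 4(a), sliding $(t,j)$ away from position $m$ gives either the atom $t$ or an atom that is not low. In both cases that neighbour is absent. Sliding towards position $m$ gives either $t$ or a low atom. In both cases that neighbour is present.

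*Case $j=m$.* Only insertion neighbours remain. Let $\sigma'$ be $\sigma$ with $t$ inserted at position $m$. Forgetting $t$ maps the low vertices of $\Gamma(\sigma')$ onto the remaining neighbours of $(t,m)$. The former are connected, by induction. Edges map to edges, except for sliding edges across $t$. Lemma 4(b) replaces each of those by a path of low vertices.

*Case $j<m$.* Put $b=b_{j+1}$ and $tb=bt'$. The sliding neighbour $(t',j+1)$ is present. We connect every low insertion neighbour of $(t,j)$ to it. Let $u$ be the atom of such a neighbour.

If $u$ is not inserted between $t$ and $b$, the move $tb\to bt'$ shows that this neighbour is adjacent to $(t',j+1)$. Otherwise write $u'tb=tub=tbu''$. By the same move, both $(u',j)$ and $(u'',j+1)$ are adjacent to $(t',j+1)$. Since $\lambda(t)>\lambda(b)$, one of them is low by Lemma 4(c). If it is $(u',j)$, Lemma 4(b) joins it to $(u,j)$. If it is $(u'',j+1)$, a sliding edge does.

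*Case $j>m$.* This is the mirror image, with $b=b_j$ and Lemma 4(c) applied to $u'bt=but=btu''$. ∎

The next lemma is all that we need from Sections 4 and 5.

**Lemma 6.** *Let $\delta$ be simple.*

*(a) An atom whose root lies in $M(\delta)$ divides $\delta$.*

*(b) Order the atoms not dividing $\delta$ by increasing $\arg\phi_\delta$. Let $w$ be simple, and suppose that $u$ is the first of these atoms to divide $w$. Then $bu\le w$ for every atom $b$ dividing both $\delta$ and $w$.*

*Proof.* (a) We use induction on the length of $\delta$, the case $\delta=1$ being trivial. The atoms with roots in $M(\delta)$ are the low atoms of $\phi_\delta-i\varepsilon\langle\cdot,q\rangle$, for small $\varepsilon>0$. They are connected, by Proposition 5 with $w=\Delta$. So it suffices to treat such an atom $u$ adjacent to an atom $t\le\delta$.

If $tu$ is simple, write $\delta=t\delta'$. By (3) and (4), $\chi(\alpha_t,\cdot)$ vanishes on $\alpha_u$ and on $M(\delta')$, but not on $\alpha_t$. So $\alpha_u\in M(\delta')$, and $u$ divides $\delta'$ by induction. If $ut$ is simple, write $\delta=\delta't$ and use $\chi(\cdot,\alpha_t)$.

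(b) For small $\varepsilon>0$, put
$$\lambda=\frac{1-\varepsilon\phi_b(u)}{\phi_\delta(u)}\,\phi_\delta+\varepsilon\phi_b .$$
Then $\lambda(b)=0$ and $\lambda(u)=1$. Every other atom $t\le w$ has $\operatorname{Im}\lambda(t)>0$. Indeed, $\lambda(t)$ equals $\varepsilon\phi_b(t)$ if $t\le\delta$, and is close to $\phi_\delta(t)/\phi_\delta(u)$ otherwise.

So for small $\varepsilon'>0$, the only low atoms of $\lambda-i\varepsilon'\langle\cdot,q\rangle$ that divide $w$ are $b$ and $u$. By Proposition 5, $bu\le w$ or $ub\le w$. In the second case, Lemma 4(a) shows that no third atom divides $ub$, so $ub=bu$. ∎

## 6. Proof of (I), (R) and (C)

The following is our form of the support preservation of [CGGW, GM].

**Proposition 7.** *If a parabolic subgroup $Q$ contains a positive element $y$, then it contains $B_{\operatorname{supp}(y)}$.*

*Proof.* By (B1) and (B4), there are a simple $\delta$ and a positive $g$ with
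$$y\in g^{-1}B_\delta\, g\subset Q.$$
Choose them with $g$ of minimal length. No atom $a\le\delta$ satisfies $a\le g$, since $g$ could then be replaced by $a^{-1}g$.

Put $x=gyg^{-1}\in B_\delta$. Then $xg=gy\ge g\ge1$, so $x^{-1}\vee1\le g$. This join is positive and lies in $B_\delta$, so it is trivial. Hence $x$ is positive. Write $x=b_1\cdots b_k$ in atoms, and replace $\delta$ by $\operatorname{supp}(x)$. It remains to show that $g=1$.

Suppose not, and put $g_j=b_{j+1}\cdots b_kg$. Then $g=g_k\le g_0$. In the order of Lemma 6(b), let $u_j$ be the first atom with $u_j\le g_j$ and $u_j\not\le\delta$. It exists for $j=0$, because $1\ne g\le g_0$.

Lemma 6(b), applied to $w=g_{j-1}\wedge\Delta$, shows that $b_ju_{j-1}$ is simple and that $b_ju_{j-1}\le g_{j-1}=b_jg_j$. So $u_{j-1}\le g_j$. Thus $u_j$ exists and comes no later than $u_{j-1}$. Also $u_0$ comes no later than $u_k$, since $g_k\le g_0$. Therefore all the $u_j$ equal a single atom $u\le g$.

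Every $b_ju$ is simple, so every $b_j$ divides $\Delta u^{-1}$. Hence so does $\delta$, and $\delta u=u\delta'$ is simple. By (2), the pair $(\delta',u^{-1}g)$ contradicts minimality. ∎

**Lemma 8.** *Let $A\subset B$ be a subgroup. Suppose that some nonempty finite union $E$ of cosets $Ag$ is closed under joins. Then a conjugate of $A$ is generated by positive elements.*

*Proof.* Let $g\in E$ be the join of representatives of these cosets. Every element of $E$ lies below an element of $Ag$. So for each $a\in A$ there is $b\in A$ with $g\vee ag\le bg$. Then $g^{-1}bg$ and $g^{-1}a^{-1}bg$ are positive, and $g^{-1}ag$ is their quotient. ∎

For a parabolic subgroup $Q=fB_\delta f^{-1}$, put
$$E_N(Q)=\bigcup_{k\in fB_\delta}[k\Delta^{-N},k\Delta^N]=Qf\,[\Delta^{-N},\Delta^N].$$
This is a finite union of cosets $Qg$. It is closed under joins, by (1) and (B1). As $N$ grows, these sets exhaust $B$.

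**Proof of (I).** Apply Lemma 8 to $A=Q_1\cap Q_2$ and $E=E_N(Q_1)\cap E_N(Q_2)$, with $N$ large. This is allowed because a nonempty set $Q_1g\cap Q_2g'$ is a coset of $A$. After conjugating, $A$ is generated by its positive elements. Let $\delta$ be the join of their supports, so that $A\subset B_\delta$. A finite product of these elements has support $\delta$. So $B_\delta\subset Q_1\cap Q_2$ by Proposition 7, and $A=B_\delta$. ∎

**Proof of (R).** Let $x^m\in Q$. By (I), we may replace $Q$ by $\bigcap_{0\le j<m}x^jQx^{-j}$, which $x$ normalizes. Apply Lemma 8 to $A=\langle Q,x\rangle$ and $E=\bigcap_{0\le j<m}x^jE_N(Q)$, with $N$ large. After conjugating, $A$ is generated by positive elements $y$. Each $y^m$ lies in $Q$ and has the same support as $y$. So $y\in Q$ by Proposition 7, and $A=Q$. ∎

For (C) we use a standard consequence of (B1), which holds for any Garside structure.

**Lemma 9.** *If $y_1,y_2$ commute and each is conjugate to a positive element, then they are simultaneously conjugate to positive elements.*

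*Proof.* The set $F_i=\{g:g\le y_ig\}$ is nonempty and closed under meets. It is stable under left multiplication by the centralizer of $y_i$. Using a central power of $\Delta$, choose $g_i\in F_i$ with $g_2\le g_1$. Then $g_2\le y_2^kg_2\le y_2^kg_1$ for all $k\ge0$. So the meets $\bigwedge_{k=0}^N y_2^kg_1$ stabilize at some $g\in F_1$, and $g\le y_2g$. ∎

**Proof of (C).** Write $Q_i=f_iB_{\delta_i}f_i^{-1}$. Choose a positive power $y_i$ of $f_i\delta_if_i^{-1}$ that is pure and central in $Q_i$. Then $\mathrm{PC}(y_i)=Q_i$, by Proposition 7.

A pure braid that normalizes a parabolic subgroup $Q$ commutes with its centre, as one sees by applying $r_Q$. Now $\tau_{Q_1}$ normalizes $Q_2=\mathrm{PC}(\tau_{Q_2})$, so it commutes with $y_2$. Thus $y_2$ normalizes $Q_1$, so it commutes with $y_1$.

By Lemma 9 we may assume that both $y_i$ are positive. Then $Q_i=B_{s_i}$, where $s_i=\operatorname{supp}(y_i)$. The inclusion $\mathcal A_{Q_1}\subset\mathcal A_{Q_2}$ gives $M(s_1)\subset M(s_2)$. So $Q_1\subset Q_2$, by Lemma 6(a). ∎

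## 7. The remaining groups

We have proved the Theorem for all groups satisfying the hypothesis of Section 3. These include the real groups, the groups $G(e,e,n)$, and $G_{24},G_{27},G_{29},G_{33},G_{34}$. Rank one is trivial. The Shephard–Todd list leaves four cases.

### The groups $G(d,1,n)$, $G_{25}$, $G_{26}$, $G_{32}$

Each has the same discriminant as a real reflection group [OS]. The pair $(V/W,X/W)$ determines the parabolic subgroups, and the discriminant determines the length. A parabolic subgroup is irreducible exactly when its centre is infinite cyclic. So the Theorem transfers from the real case.

### The groups $G(de,e,n)$ with $d>1$

Such a group lies in $G(de,1,n)$ and has the same hyperplanes. Its parabolic subgroups are therefore the subgroups $Q=\widehat Q\cap B$, with $\widehat Q$ parabolic in the larger braid group. Properties (I) and (R) are inherited.

The groups $Q$ and $\widehat Q$ have the same twist, and one is irreducible exactly when the other is. Suppose $z_{Q_1},z_{Q_2}$ commute. Then so do $z_{\widehat Q_1},z_{\widehat Q_2}$, because $z_{\widehat Q}$ and $\tau_{\widehat Q}$ have the same centralizer. So $(*)$ holds for $\widehat Q_1,\widehat Q_2$, and hence for $Q_1,Q_2$.

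### Rank two

Here $X$ is the product of $\mathbb C^*$ and a sphere with at least three punctures. So $P=\langle\tau_B\rangle\times F$ with $F$ free. Also $B$ is torsion-free, since $X/W$ is an aspherical manifold.

A parabolic subgroup $Q\ne1,B$ is generated by one element $s$ of length one. Its twist projects to a loop around a puncture. So each nonzero power of $\tau_Q$ has centralizer $\langle\tau_Q,\tau_B\rangle$ in $P$.

Let $Q_1,Q_2$ be two such subgroups, and suppose that $\tau_{Q_1}^k$ and $\tau_{Q_2}^k$ commute for some $k\geq1$. Then $\tau_{Q_2}^k\in\langle\tau_{Q_1},\tau_B\rangle$. Comparing winding numbers gives $\mathcal A_{Q_1}=\mathcal A_{Q_2}$ and $\tau_{Q_1}^k=\tau_{Q_2}^k$. By (T2), $Q_2=gQ_1g^{-1}$ for some $g\in P$. This $g$ centralizes $\tau_{Q_1}^k$, so it lies in $\langle\tau_{Q_1},\tau_B\rangle$. Hence $Q_1=Q_2$. This proves (I) and (C).

For (R), the case $x^m=1$ is torsion-freeness. If $1\ne x^m\in\langle s\rangle$, then $x$ normalizes $\langle s\rangle$ by the previous paragraph, so it commutes with $s$. If $l$ is the length of $x$, then $(xs^{-l})^m=1$. So $x=s^l$.

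### The group $G_{31}$

Let $W$ now be of type $E_8$, and let $C\subset V_{\mathbb R}$ be a chamber. Use the convex set $C+iV_{\mathbb R}$ as base point. This identifies $B$ with the Artin group, and here "positive" refers to its classical Garside monoid [De]. For a set $J$ of simple generators, the subgroup $A_J$ that they generate is the parabolic subgroup at the corresponding face of $C$. Its twist is positive, and every parabolic subgroup is conjugate to some $A_J$.

Take $w\in W$ with $w^2=-1$, and a generic $a\in C$. Then $x_0=a-iwa$ lies in both $X$ and $V'=\ker(w-i)$. Let $\rho\in B$ be the class of the path $e^{it}x_0$, $0\le t\le\pi/2$. We use the following facts [Be, Theorems 1.9 and 12.4].

- The centralizer $W'$ of $w$ acts on $V'$ as $G_{31}$. Its hyperplanes are the traces of those of $W$.
- With $X'=X\cap V'$, the space $X'/W'$ is the fixed locus of multiplication by $i$ on $X/W$.
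- The natural map identifies $B'=\pi_1(X'/W')$ with the centralizer of $\rho$ in $B$.

A path in $X'$ to a small ball around $v\in V'$ defines parabolic subgroups $Q'\subset B'$ and $Q\subset B$. They have the same twist, so $\rho$ normalizes $Q$.

**Claim 1.** $Q\cap B'=Q'$.

An element of $Q\cap B'$ maps into $W'_v$. After multiplication by an element of $Q'$, it is killed by $r_{Q'}$. It is then killed by $r_Q$, and so is trivial by (T1).

**Claim 2.** Every parabolic subgroup $Q\subset B$ normalized by $\rho$ arises in this way.

The real part of $e^{it}x_0$ is $a\cos t+wa\sin t$. It crosses each wall separating $C$ from $wC$ once, and every root form turns counterclockwise along $e^{it}x_0$. So $\rho$ is the reduced positive lift of $w$. Its length is $60$, since $\rho^4=\tau_B$ has length $240$. This applies to every $w$ with $w^2=-1$. Hence any positive conjugate $\rho_1$ of $\rho$ is the reduced lift of its image $w_1$, and comes from the point $x_1=a-iw_1a$.

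We may replace $(\rho,Q)$ by any conjugate pair $(\rho_1,Q_1)$ with $\rho_1$ positive. Indeed, a path from $x_1$ to $x_0$ in the connected space $X'/W'$ carries $\rho_1$ to $\rho$. It therefore carries $Q_1$ to a conjugate of $Q$ under the centralizer $B'$. By Lemma 9, we may thus assume that $\tau_Q$ is positive.

Write $\tau_Q=s_1\cdots s_k$ in simple generators, and let $J$ be the set of its letters. Its gallery crosses the walls of the reflections $s_1\cdots s_j\cdots s_1$. Each crossing adds $\frac12$ to the winding number around that wall. By (T3), all these reflections lie in the image of $Q$, and hence so does the image of $J$. Since $Q=\mathrm{PC}(\tau_Q)\subset A_J$, (T1) gives $Q=A_J$.

So $w$ normalizes the image $W_J$ of $A_J$ and preserves its fixed space. Take $a_0$ in the open face of $C$ corresponding to $J$. Then $v=a_0-iwa_0\in V'$ has stabilizer $W_J$. The segment $[x_0,v)$ lies in $V'\cap(C+iV_{\mathbb R})$, so it defines $A_J=Q$. This proves Claim 2.

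Now $Q_1'\cap Q_2'=(Q_1\cap Q_2)\cap B'$, where $Q_1\cap Q_2$ is parabolic and normalized by $\rho$. The two claims therefore give (I) for $B'$. Properties (R) and (C) are inherited from $B$ through Claim 1, since the twists agree and $\mathcal A_{Q_1'}\subset\mathcal A_{Q_2'}$ implies $\mathcal A_{Q_1}\subset\mathcal A_{Q_2}$. By Proposition 1, the proof of the Theorem is complete. ∎
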